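\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Terminal generators and capping off open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}
\newcommand\bv{\mathbf{v}}
\newcommand\bw{\mathbf{w}}
\newcommand\bt{\mathbf{\Theta}}
\newcommand\hfp{HF^+}
\newcommand\zz{\mathbb{Z}}
\newcommand\Sc{\mathrm{Spin}^c}
\newcommand\spc{\mathfrak{s}}
\newcommand\spk{\mathfrak{k}}
\newcommand\spu{\mathfrak{u}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
Capping off a boundary component of an open book gives a 2-handle cobordism. Baldwin's capping off theorem states that, in a suitable $\Sc$ structure, this cobordism carries one Ozsv\'ath--Szab\'o contact invariant to the other. We give a short proof which applies whenever the belt circle of the handle is rationally null-homologous. We also show that the statement is false without this hypothesis, and that a version with twisted coefficients holds for every open book.
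\end{abstract}

\maketitle

\section{Introduction}

Through Giroux's correspondence \cite{Gir}, an open book $(S,\phi)$ for a 3-manifold $M$ determines a contact structure, and with it a class $c^+(S,\phi)\in\hfp(-M)$ \cite{OS3}. Suppose that $\partial S$ is disconnected, and let $B$ be one of its components. Gluing a disk to $B$ and extending $\phi$ by the identity produces an open book $(S',\phi')$ for a manifold $M'$. The two manifolds cobound the trace $W$ of page-framed surgery on the binding component $B$, and we read $W$ as a cobordism from $-M'$ to $-M$. Let $K\subset M'$ be the belt circle of the 2-handle, that is, the knot swept out by the center of the capping disk. Our main result is a short proof of Baldwin's capping off theorem \cite[Theorem 1.2]{Bal}, in the following form.

\begin{theorem}
\label{thm:main}
If $[K]\in H_1(M';\zz)$ is torsion, then $W$ has a $\Sc$ structure $\spc_0$ such that
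$$F^+_{W,\spc_0}\big(c^+(S',\phi')\big)=c^+(S,\phi).$$
\end{theorem}

Coefficients may be taken in $\zz/2$, or in $\zz$ with equalities understood up to sign.

The arXiv text of \cite{Bal}, to which all our references point, states this with no hypothesis on $K$. We do not prove that statement, because it is false. Reinoso \cite{Rei} quotes Baldwin's theorem with the assumption that $M'$ is a rational homology sphere, and Theorem \ref{thm:main} contains that version.

To give a counterexample, let $N\geq 0$ generate the subgroup $\{h\cdot K\mid h\in H_2(M')\}$ of $\zz$. Thus $N=0$ exactly when $[K]$ is torsion. Since $W$ is built from $M'$ by attaching a 2-handle along $K$, the exact sequence of the pair $(W,M')$ gives
\begin{equation}
\label{eqn:ker}
\ker\big(H^2(W)\to H^2(M')\big)\cong\zz/N.
\end{equation}
We write $t_c$ for the right-handed Dehn twist about a curve $c$.

\begin{example}
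\label{ex:counter}
We work mod 2; an identity over $\zz$ would reduce to one mod 2. Let $S$ have genus one and boundary $B\cup C$. Let $a$ and $a'$ be disjoint curves which cut $S$ into two pairs of pants, one containing $B$ and the other $C$, and let $b$ be a curve meeting each of $a$ and $a'$ once. Set
$$\phi_0=t_a\,t_{a'}^{-1}\,t_B\,t_C,\qquad \phi=\phi_0\,t_B.$$
The chain relation $t_Bt_C=(t_{a'}t_bt_a)^4$ gives $\phi_0=t_at_bt_a(t_{a'}t_bt_a)^3$. So $(S,\phi_0)$ supports a Stein fillable contact structure, and $c^+(S,\phi_0)\neq0$ \cite{OS3,Ghi}.

In $H_1(S)$ we have $\phi_*[b]-[b]=\pm[B]$, so $B$ is null-homologous in the mapping torus of $\phi$. As $B$ is a meridian of $K$, this shows that $N=1$. By \eqref{eqn:ker}, a $\Sc$ structure on $W$ is determined by its restriction to $M'$. Hence each $F^+_{W,\spc}(c^+(S',\phi'))$ is either zero or equal to $F^+_W(c^+(S',\phi'))$, where $F^+_W$ is the sum over all $\Sc$ structures.

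Let $M_0$ be the manifold of $(S,\phi_0)$, and let $X$ be the Legendrian surgery cobordism from $M_0$ to $M$ which adds the twist $t_B$. Then
$$\hfp(-M')\xrightarrow{\ F^+_W\ }\hfp(-M)\xrightarrow{\ F^+_X\ }\hfp(-M_0)$$
are consecutive maps in the surgery exact triangle \cite{OS2}, so their composite vanishes. But $F^+_X(c^+(S,\phi))=c^+(S,\phi_0)\neq0$ by naturality under Legendrian surgery (Theorem \ref{thm:stein} below). So $c^+(S,\phi)$ is not in the image of $F^+_W$, and no $\spc$ satisfies $F^+_{W,\spc}(c^+(S',\phi'))=c^+(S,\phi)$.
\end{example}

The gap in \cite{Bal} is in the proof of Proposition 2.3, where a periodic domain for $M'$ is taken to vanish. When $N\neq0$, such a domain can have the curve parallel to $B$ in its boundary. The next theorem shows that the failure is systematic.

\begin{theorem}
\label{thm:sharp}
Work mod 2, and suppose that $N>0$ and $c^+(S,\phi\,t_B^{-N})\neq0$. Then there is no $\Sc$ structure $\spc$ for which $c^+(S,\phi)$ lies in the image of $F^+_{W,\spc}$.
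\end{theorem}

Twisting about $B$ does not change the pair $(M',K)$. So if $c^+(S,\phi)\neq0$ mod 2, then the conclusion of Theorem \ref{thm:main} holds for all of the monodromies $\phi\,t_B^m$, $m\geq0$, if and only if $[K]$ is torsion. In this sense our hypothesis is the weakest possible. There is a parallel on the symplectic side, where $W$ is always a weak symplectic cobordism but is made strong only under topological assumptions \cite{GS,Wen}.

The hypothesis can be removed by changing coefficients. Let $\Lambda=\zz[T,T^{-1}]$, with $h\in H_2(M')$ acting as $T^{h\cdot K}$. Let $\underline{c}^+(S',\phi')\in\underline{HF}^+(-M';\Lambda)$ be the twisted contact class \cite{OS5}, which is defined up to a unit.

\begin{theorem}
\label{thm:twisted}
For every $(S,\phi)$ and $B$, there is a $U$-equivariant homomorphism $\underline{HF}^+(-M';\Lambda)\to\hfp(-M)$ which takes $\underline{c}^+(S',\phi')$ to $c^+(S,\phi)$.
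\end{theorem}

When $N>0$, we make no claim about untwisted consequences such as \cite[Corollary 1.3]{Bal}.

Baldwin's argument solves linear systems for the local multiplicities of a domain, first to check admissibility and again to count triangles, with a separate analysis near $B$. His method is reused or adapted by Mark and Tosun \cite{MT}, Reinoso \cite{Rei} and Wan \cite{Wan}. We replace this analysis with one observation. \emph{Subtracting the small triangles and some thin periodic domains from a competing triangle leaves a non-negative domain that starts at the contact generator, and the only such domain is zero.} This is Lemma \ref{lem:thin}. It gives admissibility and the triangle count at once. It also identifies the contact class in the capped off diagram, a step which is stated without proof in \cite{Bal}.

The triple diagram we use is Baldwin's, and he too subtracts the small triangles in the last step of his proof. The property of the contact generator is due to Honda, Kazez and Mati\'c \cite{HKM}, and the small triangles come from the invariance proofs of Ozsv\'ath and Szab\'o \cite{OS1}. The weighting of triangles in the proof of Theorem \ref{thm:twisted} is the one used with finite cyclic coefficients by Hedden and Mark \cite{HM} and by Reinoso \cite{Rei}.

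Section \ref{sec:main} proves Theorem \ref{thm:main}. Section \ref{sec:infinite} proves the other two theorems and is not needed for it.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

\subsection{Terminal generators and the contact class}

We identify homotopy classes with their domains. Periodic domains always have multiplicity zero at the basepoint $z$.

Call a generator $\by$ of a pointed Heegaard diagram $(\Sigma,\beta,\alpha,z)$ \emph{terminal} if zero is the only domain $E\geq0$ which starts at $\by$ and has $n_z(E)=0$. In that case the diagram is weakly admissible, because periodic domains start at $\by$. Moreover $[\by,0]$ is a cycle in $CF^+$, because holomorphic disks have non-negative domains.

The four quadrants at a point $p\in\beta\cap\alpha$ are alternately \emph{outgoing} and \emph{incoming}, according to whether a positive bigon in that quadrant would start or end at $p$. Say that $p$ is \emph{blocked} if both outgoing quadrants lie in the region of $z$.

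\begin{lemma}
\label{lem:terminal}
Let $\by=\{y_1,\dots,y_n\}$ with $y_i\in\beta_i\cap\alpha_i$. Suppose that $y_2,\dots,y_n$ are blocked, and that $y_1$ is either blocked or the only point of $\beta_1\cap\alpha$. Then $\by$ is terminal.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:terminal}]
Let $E\geq0$ run from $\by$ to $\bw$, with $n_z(E)=0$. At $y_i$, the outgoing multiplicities of $E$ minus the incoming ones total $0$ if $y_i\in\bw$, and $1$ otherwise. So a blocked $y_i$ belongs to $\bw$, and $E$ vanishes near it. It follows in both cases that $\bw=\by$ and that $\partial E$ is a combination of $\alpha_1$ and $\beta_1$. This combination is zero, either because $y_1$ is blocked or because $\alpha_1\cdot\beta_1=\pm1$. Hence $E=0$.
\end{proof}

We recall the \emph{standard diagram} of an open book $(S,\phi)$. Choose disjoint arcs $a_1,\dots,a_n$ which cut $S$ into a disk. Let $b_i$ be a small translate of $a_i$ whose endpoints have moved in the positive direction along $\partial S$, and which crosses $a_i$ once. Writing $S_t=S\times\{t\}$, put $\Sigma=S_{1/2}\cup-S_0$ and
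$$\alpha_i=(a_i\times\{\tfrac12\})\cup(a_i\times\{0\}),\qquad \beta_i=(b_i\times\{\tfrac12\})\cup(\phi(b_i)\times\{0\}).$$
Let $y_i$ be the crossing of $a_i$ and $b_i$ in $S_{1/2}$. Two of its quadrants belong to thin triangles which run out to $\partial S$. The other two belong to the large region of $S_{1/2}$, where we place $z$.

\begin{theorem}[{\cite[Section 3]{HKM}}]
\label{thm:hkm}
The diagram $(\Sigma,\beta,\alpha,z)$ represents $-M$, the thin quadrants at each $y_i$ are the incoming ones, and $[\by,0]$ represents $c^+(S,\phi)$.
\end{theorem}

In particular, every $y_i$ is blocked and $\by$ is terminal.

\subsection{Thin triple diagrams}

Consider a pointed triple diagram $(\Sigma,\beta,\gamma,\alpha,z)$ in which $(\beta,\gamma)$ represents a connected sum of copies of $S^1\times S^2$, with top generator $\bt$. Suppose we are given a class in $\pi_2(\bt,\bx,\by)$ whose domain $\Delta=\Delta_1+\dots+\Delta_n$ is a sum of disjoint embedded triangles missing $z$. Let $\spc_0$ be its $\Sc$ structure. We call the triple \emph{thin} if:
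\begin{enumerate}
\item[(T1)] each region of $\Sigma\setminus(\alpha\cup\beta)$ contains a point at which $\Delta$ and all $(\beta,\gamma)$-periodic domains vanish;
\item[(T2)] each non-zero $(\beta,\gamma)$-periodic domain is negative at some point outside $\Delta$.
\end{enumerate}

We use three standard facts from \cite[Sections 8 and 9]{OS1}. First, the triangle map $f^+_{\spc_0}$ is defined if the triple is weakly admissible, meaning that no non-zero sum of doubly-periodic domains is non-negative. Second, two triangles have the same $\Sc$ structure exactly when they differ by Whitney disks at the three vertices \cite[Proposition 8.5]{OS1}. Third, the class $\Delta$ has Maslov index zero and holomorphic count $\pm1$, by the Riemann mapping theorem.

\begin{lemma}
\label{lem:thin}
Suppose that the triple is thin and that $\by$ is terminal in $(\Sigma,\beta,\alpha,z)$.
\begin{enumerate}
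\item[(a)] Let $P$ be $(\beta,\gamma)$-periodic, and let $E$ be a $(\beta,\alpha)$-domain starting at $\by$ with $n_z(E)=0$. If $\Delta+P+E\geq0$, then $P=E=0$.
\item[(b)] Suppose that each $(\gamma,\alpha)$-periodic domain is the sum of a $(\beta,\gamma)$-periodic domain and a $(\beta,\alpha)$-periodic domain. Then the triple is weakly admissible, and $f^+_{\spc_0}[\bx,0]=\pm[\by,0]$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:thin}]
(a) Evaluating at the points in (T1) gives $E\geq0$. So $E=0$ since $\by$ is terminal, and then $P=0$ by (T2).

(b) By hypothesis, any sum of doubly-periodic domains has the form $P+E$. If it is non-negative, then so is $\Delta+P+E$, and it vanishes by (a). This is weak admissibility.

A triangle which contributes to $f^+_{\spc_0}[\bx,0]$ has a domain $D\geq0$ with $n_z(D)=0$. Its $\Sc$ structure is $\spc_0$, so $D-\Delta$ is the sum of a domain from $\bt$ to $\bt$, a domain from $\bx$ to $\bx$, and a domain starting at $\by$. After adjusting by multiples of $\Sigma$, all three have $n_z=0$. So $D=\Delta+P+E$ by hypothesis, and $D=\Delta$ by (a).
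\end{proof}

Our thin triples are built from the usual small triangles. A \emph{finger copy} of $\beta_i$ is a curve $\gamma_i$ obtained from a close parallel copy of $\beta_i$ by pushing a short finger across $\beta_i$, along $\alpha_i$, at $y_i$. The finger and $\beta_i$ bound a small bigon, which $\alpha_i$ cuts into two triangles. Let $\Delta_i$ be the one in an incoming quadrant at $y_i$, and let $\theta_i\in\beta_i\cap\gamma_i$ and $x_i\in\gamma_i\cap\alpha_i$ be its other vertices.

The corner at $y_i$ fixes the cyclic order of the sides, so $\Delta_i$ has output $y_i$ and inputs $\theta_i$ and $x_i$. In particular the bigon starts at $\theta_i$, which is therefore the higher of the two points of $\beta_i\cap\gamma_i$. The long bigon between $\beta_i$ and $\gamma_i$, minus the small one, is a periodic domain $P_i$. It is supported as close to $\beta_i$ as we like, and it takes both values $\pm1$ at points near $y_i$ outside $\Delta_i$.

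\subsection{Diagrams for the capped off open book}

Choose the arcs so that $a_2,\dots,a_n$ cut $S'$ into a disk and $a_1$ joins $B$ to another component of $\partial S$. Regard $B$ as a curve in $\Sigma$. It meets the $\alpha$ curves in a single point $x_1\in\alpha_1$.

Let $e_2,\dots,e_n$ be disjoint arcs in $S$ which, as a system of arcs in $S'$, are isotopic rel endpoints to $\phi(b_2),\dots,\phi(b_n)$. Set
$$\gamma_1=B,\qquad\gamma_i=(b_i\times\{\tfrac12\})\cup(e_i\times\{0\})\quad(i\geq2).$$
We call $(\Sigma,\gamma,\alpha,z)$ a \emph{capped diagram}. It represents $-M'$, since compressing it along $B$ and discarding $\alpha_1$ gives a standard diagram for $(S',\phi')$. Its generator $\bx=\{x_1,y_2,\dots,y_n\}$ is terminal by Lemma \ref{lem:terminal}.

\begin{lemma}
\label{lem:capped}
In any capped diagram, $[\bx,0]$ represents $c^+(S',\phi')$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:capped}]
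We induct on the number of crossings of the $e_i$ with $a_1$. If there are none, then $\alpha_1$ and $\gamma_1$ meet no other curves, so the diagram is a stabilization, in the region of $z$, of a standard diagram for $(S',\phi')$. The stabilization isomorphism adds the point $x_1$ to each generator \cite[Section 10]{OS1}, and Theorem \ref{thm:hkm} applies. (If $n=1$, the diagram is the genus one diagram for $S^3$ and $\bx$ is its only generator.)

Otherwise, let $\ell\subset S_0$ be the subarc of $a_1$ from $B$ to the nearest crossing, which lies on $\gamma_j$, say. Take finger copies $\delta_i$ of all the $\gamma_i$ at the points of $\bx$, with $\delta_j$ on the same side of $\gamma_j$ as $\ell$. Reroute $\delta_j$ so that, instead of crossing $\ell$, it goes around a thin neighborhood of $\ell\cup B$ in $S_0$. This is a handleslide over $B$, and in $S'$ it is an isotopy across the capping disk. So, up to a small isotopy, $(\Sigma,\delta,\alpha,z)$ is a capped diagram with one crossing fewer. Its distinguished generator $\bx'$ is joined to $\bx$ by the small triangles.

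The $(\gamma,\delta)$-periodic domains are spanned by $P_1,\dots,P_n$, where $P_j$ now includes the thin neighborhood of $\ell\cup B$. They all lie close to $\alpha\cup\gamma$, which gives (T1). For (T2), look near the small triangle of the largest index which occurs in a given combination of the $P_i$. The hypothesis of Lemma \ref{lem:thin}(b) holds because subtracting multiples of the $P_i$ removes all $\delta$ curves from the boundary of a periodic domain. Thus the triangle map of $(\Sigma,\gamma,\delta,\alpha,z)$, which is the handleslide isomorphism \cite[Section 9]{OS1}, takes $[\bx',0]$ to $\pm[\bx,0]$.
\end{proof}

\subsection{The map induced by $W$}
\label{ssec:map}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Start with the standard diagram for $(S,\phi)$. Let $\gamma_1=B$, and let $\gamma_i$ be a finger copy of $\beta_i$ for $i\geq2$. The curve $\beta_1$ is a meridian of the binding component $B$, and $\gamma_1$ is its page-framed longitude. So the triangle maps of $(\Sigma,\beta,\gamma,\alpha,z)$ are the maps $F^+_{W,\spc}$ \cite[Lemma 5.2]{OS4}.

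For $i\geq2$, let $\Delta_i$ be the small triangle of the finger copy. Let $\Delta_1\subset S_{1/2}$ be the thin triangle bounded by $a_1$, $b_1$ and $B$; it too occupies an incoming quadrant. Then $\Delta$ is a class in $\pi_2(\bt,\bx,\by)$. Up to a small isotopy, $(\Sigma,\gamma,\alpha,z)$ is the capped diagram with $e_i=\phi(b_i)$, and $\bx$ is its distinguished generator. So $[\bx,0]$ and $[\by,0]$ represent the two contact classes.

The $(\beta,\gamma)$-periodic domains are spanned by $P_2,\dots,P_n$, so (T2) holds. These domains and $\Delta_2,\dots,\Delta_n$ lie close to $\beta$, and the $(\beta,\alpha)$-region which contains $\Delta_1$ continues across $B$ into $S_0$. So (T1) holds as well.

Finally, let $Q$ be a $(\gamma,\alpha)$-periodic domain, representing $h\in H_2(M')$. The knot $K$ is the core of the $\gamma$ handlebody dual to $\gamma_1$. So the coefficient of $\gamma_1$ in $\partial Q$ is $\pm\,h\cdot K$, which is zero because $[K]$ is torsion. Subtracting multiples of $P_2,\dots,P_n$ from $Q$ therefore leaves a $(\beta,\alpha)$-periodic domain. By Lemma \ref{lem:thin}(b), $f^+_{\spc_0}[\bx,0]=\pm[\by,0]$.
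\end{proof}

\section{Capping off when $K$ has infinite order}
\label{sec:infinite}

\subsection{Exceptional spheres and the proof of Theorem \ref{thm:sharp}}

We work mod 2 and use the following form of naturality.

\begin{theorem}[{\cite[Lemma 2.11]{Ghi}; see also \cite[Theorem 1.3]{HT}}]
\label{thm:stein}
Let $X$ be the cobordism of a Legendrian surgery on a link, from $(Y_0,\xi_0)$ to $(Y,\xi)$, with canonical $\Sc$ structure $\spk$. Then $F^+_{X,\spk}(c^+(\xi))=c^+(\xi_0)$, and $F^+_{X,\spc}(c^+(\xi))=0$ for $\spc\neq\spk$.
\end{theorem}

We also use two properties of cobordism maps from \cite[Section 3]{OS4}. By the composition law, a composite of two maps is the sum of the maps of all $\Sc$ structures on the union which restrict to the given ones. By the blow-up formula, the map of a $\Sc$ structure $\spu$ on a blow-up with exceptional class $E$ depends only on $|\langle c_1(\spu),E\rangle|$ and on the restriction of $\spu$ away from $E$.

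\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $X$ be the Legendrian surgery cobordism from the manifold of $(S,\phi\,t_B^{-N})$ to $M$. Its handles are attached along copies, in $N$ different pages, of a curve parallel to $B$, with framing $-1$ relative to the pages. Put $Z=X\cup_MW$. If the handle of $W$ is attached first, these curves bound disjoint disks in the capped pages. So $Z$ is an $N$-fold blow-up, with exceptional classes $E_1,\dots,E_N$.

Some class in $H_2(M')$ meets $K$ algebraically $N$ times, so the binding component $B$ is torsion in $H_1(M)$. Hence $H^1(W)\to H^1(M)$ is onto. By Mayer--Vietoris, a $\Sc$ structure on $Z$ is determined by its restrictions to $X$ and $W$.

Suppose that $c^+(S,\phi)=F^+_{W,\spc}(\eta)$. For each $\spu\in\Sc(Z)$ which extends $\spc$, the composition law now gives
$$F^+_{Z,\spu}(\eta)=F^+_{X,\spu|_X}\big(c^+(S,\phi)\big).$$
By Theorem \ref{thm:stein} and our hypothesis, this is non-zero for exactly one such $\spu$. Fix that one, and set $\epsilon_i=\langle c_1(\spu),E_i\rangle\,PD(E_i)$. Adding $\epsilon_i$ to $\spu$ reverses the sign of the odd number $\langle c_1(\spu),E_i\rangle$ and changes nothing away from $E_i$.

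The $N$ classes $\epsilon_i|_W$ vanish on $M'$, so they lie in the group $\zz/N$ of \eqref{eqn:ker}. By the pigeonhole principle applied to partial sums, $\sum_{i\in I}\epsilon_i|_W=0$ for some non-empty set $I$. Then $\spu+\sum_{i\in I}\epsilon_i$ is a second extension of $\spc$, and by the blow-up formula it induces the same map as $\spu$. This is a contradiction.
\end{proof}

\subsection{Twisted coefficients and the proof of Theorem \ref{thm:twisted}}

\begin{proof}[Proof of Theorem \ref{thm:twisted}]
Use the triple of Subsection \ref{ssec:map}, which is thin whether or not $[K]$ is torsion. For a domain $D$, let $k(D)$ be the coefficient in $\partial D$ of the arc of $\gamma_1$ outside $\Delta_1$. This function is additive, and it vanishes on $\Delta$ and on all $(\beta,\alpha)$- and $(\beta,\gamma)$-domains. On the $(\gamma,\alpha)$-periodic domain of a class $h$ it equals $h\cdot K$, if $K$ is suitably oriented. So weighting disks by $T^k$ gives the twisted complex of $-M'$.

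In a standard diagram, the twisted contact class is represented by the generator of Theorem \ref{thm:hkm}. Each handleslide in the proof of Lemma \ref{lem:capped} counts a single triangle, so with twisted coefficients it only introduces a unit. Thus $[\bx,0]$ represents $\underline{c}^+(S',\phi')$, up to a unit which we may absorb into the map. Define
$$g\big(T^j[\bv,i]\big)=\sum_{\bw}\ \sum_{\substack{\psi\in\pi_2(\bt,\bv,\bw)\\ \mu(\psi)=0,\ k(\psi)=-j}}\#\mathcal{M}(\psi)\,[\bw,i-n_z(\psi)].$$
Two triangles with the same vertices and the same values of $k$ and $n_z$ differ by a periodic domain of the form $P+E$. By Lemma \ref{lem:thin}(a), no non-zero domain of this form is non-negative, so the sum is finite, just as for a weakly admissible triple. Since $k$ is additive, the usual count of ends shows that $g$ is a $U$-equivariant chain map.

If $D$ contributes to $g[\bx,0]$, then the $\gamma$ part of $\partial(D-\Delta)$ is a combination of whole curves, and $\gamma_1$ has coefficient $k(D)=0$. Subtracting multiples of $P_2,\dots,P_n$ shows that $D=\Delta+P+E$, so $D=\Delta$ by Lemma \ref{lem:thin}(a). Hence $g[\bx,0]=\pm[\by,0]$.
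\end{proof}

\end{document}
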